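\documentclass[pra,onecolumn,notitlepage]{revtex4-1}
\usepackage{amsmath,amssymb}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\Fopt}{F_{\mathrm{opt}}}

\begin{document}

\title{Optimal input states of a coherently seeded SU(1,1) interferometer
with and without losses}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider an SU(1,1) interferometer with a coherent state in one port, and
optimize the sensitivity to the phase sum over all states of the other port
with at most $n$ photons on average. Without losses we find the optimal
quantum Fisher information exactly, for every gain and coherent amplitude.
Unlike in the Mach--Zehnder interferometer, squeezed vacuum is never optimal
when both ports carry light. For arbitrary losses in the two arms we derive
an explicit bound on the quantum Fisher information matrix of every input. A
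displaced squeezed state reaches this bound with $\kappa$ additional photons,
where $\kappa$ depends only on the gain and the losses. The lossy optimum is
thereby fixed up to a relative error $\kappa/n$, uniformly in the coherent
amplitude. Finally, for a bright coherent state, losses add strictly more
phase variance to even and odd Schr\"odinger cat states than to squeezed
vacuum. The reported loss resistance of cat states comes from a bound that is
not tight.
\end{abstract}

\maketitle

\section{Introduction}

The sensitivity of a laser interferometer depends on the state that enters
its second port \cite{Caves81}. For the lossless Mach--Zehnder interferometer
(MZI), Lang and Caves proved that squeezed vacuum is the best choice at fixed
mean photon number \cite{Lang13}, and this choice stays essentially optimal
for a bright laser with losses \cite{DBS13}. For the SU(1,1) interferometer
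\cite{Yurke86,Hudelist14}, the question has been studied one family of states
at a time. The families include squeezed and displaced squeezed states
\cite{Hu16,Gao16,You19,Zhang24}, photon-subtracted and other heralded
squeezed states \cite{Gong17,Guo26}, photon-added cat states
\cite{Maaroufi26}, and grid states \cite{Roy26}. The work closest to ours is
that of Zeng \emph{et al.} \cite{ZengCat} on the cat states
$|\alpha\rangle+e^{i\theta}|-\alpha\rangle$. They found that the odd cat is
the best of these at fixed $\alpha$. They also concluded that squeezed vacuum
is the best input, as in the MZI, but that cat states resist losses better.

Such comparisons rest on the quantum Fisher information (QFI)
\cite{Braunstein94}. When both arm phases are unknown, the QFI matrix (QFIM)
is needed \cite{Jarzyna12,You19}. With losses, the QFIM of a non-Gaussian
input is rarely available in closed form. It is usually replaced by the
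purification bound of Escher \emph{et al.} \cite{Escher11}, which was extended
to the two phases of the SU(1,1) interferometer in Ref.~\cite{ZengLoss}.
However, two states cannot be ranked by comparing upper bounds. Squeezed
vacuum is known to be optimal for sensing a displacement under loss
\cite{Latune13,Maliakal26}, but this describes an interferometer only when
the coherent input dominates. To our knowledge, the optimum over all inputs
at a general coherent amplitude has not been found, even without losses.

In this paper, we optimize over all states of the second port. The exact
lossless optimum is Eq.~(\ref{opt0}). Our main result,
Eqs.~(\ref{main}) and (\ref{sandwich}), covers arbitrary losses: every input
is matched or outperformed by a displaced squeezed state with a fixed number
of additional photons, and an explicit function brackets the optimum from
both sides. We then compare cat states with squeezed vacuum, using an upper
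bound for the former and a lower bound for the latter.

\section{Phase sensitivity}

\subsection{QFI and variational bounds}

The first nonlinear beam splitter, of gain $g>0$, produces the arm modes
\begin{equation}
\hat a=c\,\hat a_0+s\,\hat b_0^\dagger,\qquad
\hat b=c\,\hat b_0+s\,\hat a_0^\dagger ,
\label{nbs}
\end{equation}
where $c=\cosh g$ and $s=\sinh g$. We also write $C=\cosh 2g$ and
$S=\sinh 2g$. Mode $b_0$ is in the coherent state $|\beta\rangle$. The phases
of the pump and of $\beta$ are absorbed into the modes, so $\beta\ge0$. Mode
$a_0$ is in any pure or mixed state for which
$\hat n_0=\hat a_0^\dagger\hat a_0$ has mean $n$ and finite variance
$V=n(Q+1)$. Here $Q$ is the Mandel parameter.

The arms acquire the phases $\phi_a$ and $\phi_b$. Their QFIM $\mathcal F$
does not depend on these phases, so we work at $\phi_a=\phi_b=0$. For a real
vector $w=(w_a,w_b)$, the number $w^T\mathcal Fw$ is the QFI of the shift
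generated by $\hat G_w=w_a\hat n_a+w_b\hat n_b$. With the phase difference
unknown, the QFI of $\phi_s=\phi_a+\phi_b$ is
\begin{equation}
F=\mathcal R[\mathcal F]\equiv\min_{w_a+w_b=1}w^T\mathcal Fw
=\frac{\det\mathcal F}{\mathcal F_{aa}+\mathcal F_{bb}-2\mathcal F_{ab}} .
\label{R}
\end{equation}
This is the figure of merit of Refs.~\cite{You19,ZengCat,ZengLoss}. After $m$
repetitions the quantum Cram\'er--Rao bound is $\Delta\phi_s=1/\sqrt{mF}$.
The map $\mathcal R$ preserves the order of matrices. For an invertible
matrix, $1/\mathcal R$ is the sum of the entries of the inverse. We denote by
$\Fopt(n)$ the supremum of $F$ over inputs with mean photon number at most
$n$.

Our tools are the two known inequalities
\begin{equation}
2\,\partial_w\langle\hat L\rangle-\Var\hat L\ \le\ w^T\mathcal Fw\ \le\
4\big\|(\hat G_w-\hat h)\Psi\big\|^2 .
\label{var}
\end{equation}
Here $\partial_w=w_a\partial_{\phi_a}+w_b\partial_{\phi_b}$, $\hat L$ is an
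observable of the detected light, $\Psi$ purifies that light, and $\hat h$ is
a Hermitian operator on the undetected systems. The QFI is the supremum of
the left side over $\hat L$ \cite{Braunstein94,Macieszczak13}. The right
inequality \cite{Escher11,Escher12} then follows by applying the
Cauchy--Schwarz inequality to
$\partial_w\langle\hat L\rangle=-2\,\mathrm{Im}\langle(\hat L-\langle\hat
L\rangle)\Psi|(\hat G_w-\hat h)\Psi\rangle$.

Let $\hat X_0=\hat a_0+\hat a_0^\dagger$ and
$\hat P_0=-i(\hat a_0-\hat a_0^\dagger)$, with the same convention for other
modes. To every input we assign the numbers
\begin{equation}
x=\mathrm{Re}\langle\hat a_0\rangle,\qquad
n_s=n-x^2=\sinh^2r\quad(r\ge0),\qquad \sigma=e^{-2r}.
\label{xr}
\end{equation}
We have $\Var\hat X_0+\langle\hat P_0^2\rangle=4n_s+2=\sigma+1/\sigma$ and
$\langle\hat P_0^2\rangle\Var\hat X_0\ge1$. As in Ref.~\cite{Lang13}, it
follows that
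\begin{equation}
\Var\hat X_0\le e^{2r}.
\label{quad}
\end{equation}
Equality requires minimum uncertainty and $\langle\hat P_0\rangle=0$. It
therefore holds only for the displaced squeezed state $|x,r\rangle$, which
has real amplitude $x$ and is squeezed in $\hat P_0$. Since
\begin{equation}
\frac{d\,e^{2r}}{dn_s}=\frac{4}{1-e^{-4r}}\ge4
\label{slope}
\end{equation}
decreases with $r$, the function $e^{2r}$ is increasing and concave in $n_s$.
Hence it is jointly concave in $(x,n)$.

\subsection{QFI of an arbitrary state and a coherent state}

In this subsection and in Sec.~III there are no losses, and $\beta,n>0$. Put
$w=(t-s^2,c^2-t)$ with $t$ real. By Eq.~(\ref{nbs}), up to a constant,
\begin{equation}
2\hat G_w=2t\,\hat n_0+2(C-t)\,\hat b_0^\dagger\hat b_0
+S(\hat a_0\hat b_0+\hat a_0^\dagger\hat b_0^\dagger).
\end{equation}
The vector $|\beta_1\rangle=(\hat b_0^\dagger-\beta)|\beta\rangle$ is
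normalized and orthogonal to $|\beta\rangle$. For a pure input
$|\psi\rangle$,
\begin{align}
2(\hat G_w-\langle\hat G_w\rangle)|\psi\rangle|\beta\rangle
={}&[S\beta(\hat X_0-2x)+2t(\hat n_0-n)]\,|\psi\rangle|\beta\rangle\notag\\
&+[S\hat a_0^\dagger+2(C-t)\beta]\,|\psi\rangle|\beta_1\rangle .
\end{align}
The squared norm of this vector is $w^T\mathcal Fw$. Its minimum over $t$ is
\begin{equation}
F=S^2(\beta^2\Var\hat X_0+n+1)+4C\beta(C\beta+Sx)
-\frac{\beta^2(2C\beta+Sx-SK)^2}{V+\beta^2},
\label{F0}
\end{equation}
where $K=\mathrm{Re}\langle\hat X_0\hat n_0\rangle-2xn$. For a mixed input,
the same calculation on a purification shows that the right side is an upper
bound. Dropping the last term and using Eq.~(\ref{quad}), we obtain for every
input
\begin{equation}
F\le U_0(x,n)\equiv S^2(\beta^2e^{2r}+n+1)+4C\beta(C\beta+Sx).
\label{U0}
\end{equation}

This bound increases with $n$, and it cannot be lowered. Take $0\le r'<r$ and
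add a small Fock component,
\begin{equation}
|\psi_N\rangle\propto|x,r'\rangle+N^{-3/4}|N\rangle .
\label{tail}
\end{equation}
The Fock amplitudes of $|x,r'\rangle$ decay exponentially, so the cross terms
in all moments vanish as $N\to\infty$. The added component contributes
$O(N^{-1/2})$ to $\langle\hat n_0\rangle$ and $\langle\hat X_0^2\rangle$. It
contributes nothing to $\langle\hat X_0\rangle$ and
$\langle\hat X_0\hat n_0\rangle$, and $N^{1/2}$ to
$\langle\hat n_0^2\rangle$. Thus the mean photon number is below $n$ for
large $N$, while $K$ stays bounded and $V\to\infty$. The last term of
Eq.~(\ref{F0}) disappears, and $F\to U_0(x,n)$ when we finally let $r'\to r$.

It remains to maximize the strictly concave function $U_0$ over $x$. By
Eq.~(\ref{slope}), its derivative vanishes when
\begin{equation}
x=\frac{C(1-e^{-4r})}{2S\beta},\qquad x^2+\sinh^2r=n .
\label{xopt}
\end{equation}
These equations have exactly one solution $r>0$, because both $x$ and
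$\sinh r$ increase from zero with $r$. With this $r$, \emph{the lossless
optimum over all inputs is}
\begin{equation}
\Fopt(n)=S^2(\beta^2e^{2r}+n+1)+4C^2\beta^2+2C^2(1-e^{-4r}).
\label{opt0}
\end{equation}

By the equality condition in Eq.~(\ref{quad}), only $|x,r\rangle$ could
attain this value. That state has $K=xe^{2r}$, so it does so exactly when
$4\beta^2=(e^{2r}-1)(1-e^{-4r})$. Otherwise the optimum is a supremum,
approached by the states (\ref{tail}). Rare components of high photon number
are a known way to raise the QFI \cite{Rivas12}, and they pay off only after
many repetitions \cite{Tsang12}. They make the QFI of a single phase
unbounded. Here the unknown phase difference limits their effect to removing
the last term of Eq.~(\ref{F0}).

\section{Comparison with cat states and squeezed vacuum}

Consider pure inputs with $x=K=0$. They include all states of definite
parity. They also include the phase-matched cat states, those with real
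$\alpha$, for every $\theta$. Indeed, these are eigenstates of $\hat a_0^2$
with eigenvalue $\alpha^2$ and have imaginary $\langle\hat a_0\rangle$.
Equation~(\ref{F0}) reduces to
\begin{equation}
F=S^2\big[\beta^2(1+2n+2\,\mathrm{Re}\langle\hat a_0^2\rangle)+n+1\big]
+\frac{4C^2\beta^2\,n(Q+1)}{n(Q+1)+\beta^2}.
\label{Fpar}
\end{equation}
The Cauchy--Schwarz inequality gives
\begin{equation}
\mathrm{Re}\langle\hat a_0^2\rangle\le
\langle\hat a_0^{\dagger2}\hat a_0^2\rangle^{1/2}=\sqrt{n(n+Q)},
\end{equation}
and the cat states saturate it. Within this class, a cat state is therefore
the best input with its values of $n$ and $Q$. At fixed $n$ its QFI increases
strictly with $Q$.

For a cat state
$n=\alpha^2(1-e^{-2\alpha^2}\cos\theta)/(1+e^{-2\alpha^2}\cos\theta)$, so
$Q=(\alpha^4-n^2)/n$ has the sign of $\cos\theta$. At equal mean photon
number the even cat ($\theta=0$) thus beats the Yurke--Stoler state
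($\theta=\pi/2$), which beats the odd cat ($\theta=\pi$). The odd cat wins at
equal $\alpha$ \cite{ZengCat} because it contains more photons. Its
sub-Poissonian statistics is a disadvantage.

For squeezed vacuum with $n=\sinh^2r_n$ photons, $Q=2n+1$ and
Eq.~(\ref{Fpar}) gives the known QFI $F_{\mathrm{sv}}(n)$ \cite{You19}. Along
the family $|x,r\rangle$ at fixed $n$, both $r$ and $V$ are even in $x$.
Equation~(\ref{F0}) then yields
\begin{equation}
\frac{dF}{dx}\bigg|_{x=0}
=4CS\beta\left[1+\frac{\beta^2(e^{2r_n}-1)}{V+\beta^2}\right]>0 .
\end{equation}
Hence \emph{squeezed vacuum is never optimal, even among Gaussian states}.
The theorem of Lang and Caves does not carry over to this interferometer. For
$\beta\to\infty$ the ratio $\Fopt/F_{\mathrm{sv}}$ tends to
$1+4e^{-2r_n}\coth^22g$, which is arbitrarily large at low gain.

The same advantage can be counted in photons. Equation~(\ref{slope}) gives
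$e^{2r}\le e^{2r_n}-4x^2$. Together with
$4CS\beta x-4S^2\beta^2x^2\le C^2$, this implies
$U_0\le S^2(\beta^2e^{2r_n}+n+1)+C^2(4\beta^2+1)$. Each photon added to
squeezed vacuum raises the first term of Eq.~(\ref{Fpar}) by at least
$S^2(4\beta^2+1)$. Therefore
\begin{equation}
F_{\mathrm{sv}}(n)<\Fopt(n)\le F_{\mathrm{sv}}(n+\coth^22g).
\label{extra0}
\end{equation}
We now establish a statement of this kind in the presence of losses.

\section{Losses}

Let the arms have transmissions $0<\eta_a,\eta_b\le1$, not both equal to one.
Set $\epsilon_i=(1-\eta_i)/\eta_i$ and $E=\diag(\epsilon_a,\epsilon_b)$. A
fictitious beam splitter with vacuum input $\hat v_a$ divides arm $a$ into
the detected mode $\sqrt{\eta_a}(\hat a+\sqrt{\epsilon_a}\,\hat v_a)$ and the
lost mode $\sqrt{\eta_a}(\sqrt{\epsilon_a}\,\hat a-\hat v_a)$. Arm $b$ is
treated likewise. In Eq.~(\ref{var}), $\Psi$ is now the product of the
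purified input, $|\beta\rangle$, and the two vacua. We may keep the generator
$\hat G_w$. On $\Psi$ it differs from the generator of the detected modes only
by the lost photon numbers, which can be absorbed into $\hat h$.

The Kraus operators of Refs.~\cite{ZengLoss,ZengCat} correspond to an
$\hat h$ that is linear in the lost photon numbers. With coefficients
$\lambda_i/\eta_i$, the right side of Eq.~(\ref{var}) becomes
$4\Var\hat G_{w-E\lambda}+4\sum_i\epsilon_i\lambda_i^2\langle\hat n_i\rangle$.
Minimizing over $\lambda$ and over $w$ with $w_a+w_b=1$ gives
\begin{equation}
\frac1F\ge\frac1{F_0}+\frac{\epsilon_a}{4\langle\hat n_a\rangle}
+\frac{\epsilon_b}{4\langle\hat n_b\rangle},
\label{old}
\end{equation}
where $F_0$ is the lossless expression (\ref{F0}). For $\epsilon_b=0$ this is
the one-arm formula of those papers, and in general it is the closed form of
their two-arm minimization. It adds the same term to all inputs with equal
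$n$ and $x$. The resulting bounds on $\Delta\phi_s$ for a cat state and for
squeezed vacuum must therefore approach each other as the loss grows,
whatever the true sensitivities do.

\subsection{Upper bound for losses in one arm or in both}

We let $\hat h$ contain the quadratures of the lost modes, as is done for
force sensing in Ref.~\cite{Latune13}, in addition to their photon numbers.
The two parts can then be tuned separately. The quadratic part will cancel
$\hat n_0$ exactly, so that $V$ does not appear in the bound.

Define the vectors $d=(c,s)$ and $f=(s,c)$, and the dual basis
$\tilde d=(c,-s)$ and $\tilde f=(-s,c)$. They satisfy
$d\cdot\tilde d=f\cdot\tilde f=1$ and $d\cdot\tilde f=f\cdot\tilde d=0$.
Define also the positive definite matrices
\begin{equation}
M_\sigma=\sigma\,\tilde d\tilde d^{\,T}+\tilde f\tilde f^{\,T}+E,\qquad
M_\sigma^{-1}=\frac1{D+\sigma\mu}
\begin{pmatrix}c^2+\sigma s^2+\epsilon_b&sc(1+\sigma)\\
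sc(1+\sigma)&s^2+\sigma c^2+\epsilon_a\end{pmatrix},
\label{M}
\end{equation}
for $\sigma\ge0$, where
\begin{equation}
\mu=1+\epsilon_as^2+\epsilon_bc^2,\qquad
\nu=\epsilon_ac^2+\epsilon_bs^2,\qquad D=\nu+\epsilon_a\epsilon_b>0 .
\end{equation}

Write $\hat a_1=\hat a_0-x$ and $\hat b_1=\hat b_0-\beta$. Then
$\hat a=A+\hat\delta_a$ and $\hat b=B+\hat\delta_b$, with
\begin{equation}
A=cx+s\beta,\quad B=sx+c\beta,\quad
\hat\delta_a=c\,\hat a_1+s\,\hat b_1^\dagger,\quad
\hat\delta_b=c\,\hat b_1+s\,\hat a_1^\dagger .
\end{equation}
The operators $\hat b_1$, $\hat v_a$ and $\hat v_b$ annihilate $\Psi$, while
$\mathrm{Re}\langle\hat a_1\rangle=0$ and
$\langle\hat a_1^\dagger\hat a_1\rangle=n_s$. The quadratures
$\hat X_i=\hat\delta_i+\hat\delta_i^\dagger$ form the vector
$\hat X=d\,(\hat X_0-2x)+f(\hat b_1+\hat b_1^\dagger)$. For any real $w$ we
put
\begin{equation}
z=(Aw_a,Bw_b),\quad y=(cw_a,sw_b),\quad
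\xi=M_\sigma^{-1}z,\quad \ell=M_0^{-1}y,\quad q=y\cdot\ell .
\label{defs}
\end{equation}
Up to a constant,
$\hat G_w=z\cdot\hat X+\sum_iw_i\hat\delta_i^\dagger\hat\delta_i$.

The operators $\hat e_i=\sqrt{\epsilon_i}\,\hat\delta_i-\hat v_i$ act only on
the lost modes. We choose $\hat h=\hat h_1+\hat h_2+\mathrm{const}$, where
\begin{equation}
\hat h_1=\sum_i\sqrt{\epsilon_i}\,\xi_i(\hat e_i+\hat e_i^\dagger),\qquad
\hat h_2=\frac{\ell_a}{c}\,\hat e_a^\dagger\hat e_a
+\frac{\ell_b}{s}\,\hat e_b^\dagger\hat e_b .
\end{equation}
Then $(\hat G_w-\hat h)\Psi=\Phi_1+\Phi_2$ splits into a linear and a
quadratic part.

For the linear part, we use
$z-E\xi=\sigma(\tilde d\cdot\xi)\tilde d+(\tilde f\cdot\xi)\tilde f$ and find
\begin{equation}
\Phi_1=(z\cdot\hat X-\hat h_1)\Psi
=\Big[\sigma(\tilde d\cdot\xi)(\hat X_0-2x)+(\tilde f\cdot\xi)\,\hat b_1^\dagger
+\sum_i\sqrt{\epsilon_i}\,\xi_i\hat v_i^\dagger\Big]\Psi .
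\end{equation}
The four terms are orthogonal. By Eq.~(\ref{quad}),
$\|\Phi_1\|^2\le\xi^TM_\sigma\xi=z^TM_\sigma^{-1}z$.

For the quadratic part, note that
$\hat e_i^\dagger\hat e_i\Psi=(\epsilon_i\hat\delta_i^\dagger
-\sqrt{\epsilon_i}\,\hat v_i^\dagger)\hat\delta_i\Psi$. Also
$y-E\ell=k\tilde f$, with $k=\tilde f\cdot\ell$. The terms without
$\hat v_i^\dagger$ therefore combine into
\begin{equation}
\frac{k}{sc}\big(c^2\hat\delta_b^\dagger\hat\delta_b
-s^2\hat\delta_a^\dagger\hat\delta_a\big)
=k(\hat a_1\hat b_1+\hat a_1^\dagger\hat b_1^\dagger)
+\frac{k}{sc}\big(C\,\hat b_1^\dagger\hat b_1+s^2\big),
\end{equation}
which does not contain $\hat a_1^\dagger\hat a_1$. We absorb the constant
into $\hat h$ and obtain
\begin{equation}
\Phi_2=\Big[k\,\hat a_1^\dagger\hat b_1^\dagger
+\sqrt{\epsilon_a}\,\ell_a\hat v_a^\dagger\Big(\hat a_1+\frac sc\,\hat b_1^\dagger\Big)
+\sqrt{\epsilon_b}\,\ell_b\hat v_b^\dagger\hat a_1^\dagger\Big]\Psi .
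\end{equation}
These four terms are again orthogonal, so
\begin{equation}
\|\Phi_2\|^2=(k^2+\epsilon_b\ell_b^2)(n_s+1)
+\epsilon_a\ell_a^2\Big(n_s+\frac{s^2}{c^2}\Big)
\le(n_s+1)\,\ell^TM_0\ell=(n_s+1)\,q .
\end{equation}

The overlap $\langle\Phi_1|\Phi_2\rangle$ is a real linear combination of
$\langle\hat a_1\rangle$ and $\langle\hat a_1^\dagger\rangle$, so its real
part is zero. Equation~(\ref{var}) now shows that \emph{every input obeys the
matrix inequality}
\begin{equation}
\mathcal F\le\mathcal U(x,n)\equiv
4\diag(A,B)\,M_\sigma^{-1}\diag(A,B)
+4(n_s+1)\diag(c,s)\,M_0^{-1}\diag(c,s).
\label{U}
\end{equation}
The right side depends on the input only through $x$ and $n$, and it
increases with $n$. Hence
\begin{equation}
\Fopt(n)\le U(n)\equiv\max_{|x|\le\sqrt n}\mathcal R[\mathcal U(x,n)] .
\label{Un}
\end{equation}

The remaining maximization is concave. To see this, use the identity
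\begin{equation}
z^TM_\sigma^{-1}z=\min_{u\in\mathbb R}
\big[u^2e^{2r}+(z-u\tilde d)^TM_0^{-1}(z-u\tilde d)\big].
\end{equation}
Since $z=xy+\beta(sw_a,cw_b)$, the second term contains $x^2q$, and this
cancels against $(n_s+1)q=(n-x^2+1)q$. Thus $w^T\mathcal Uw/4$ is a minimum
of functions of the form $u^2e^{2r}+(\text{affine in }x,n)$, each jointly
concave. It follows that $\mathcal R[\mathcal U(x,n)]$ is jointly concave and
that $U(n)$ is concave.

\subsection{Saturation by displaced squeezed states}

Now let the input be $|x,r\rangle$, and call its QFIM
$\mathcal F_{\mathrm{ds}}(x,n)$. Let $\hat X_i'$ and $\hat P_i'$ be the
quadratures of $\hat\delta_i+\sqrt{\epsilon_i}\,\hat v_i$. They are centered
and rescaled observables of the detected light, with
$[\hat X_i',\hat P_j']=2i(1+\epsilon_i)\delta_{ij}$. The state is Gaussian,
its symmetrized $X'P'$ correlations vanish, and
\begin{equation}
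\langle\hat X'\hat X'^T\rangle=\sigma^{-1}dd^T+ff^T+E,\qquad
\langle\hat P'\hat P'^T\rangle=M_\sigma .
\label{cov}
\end{equation}
The phase shifts act as $\partial_w\hat P_i'=2z_i+w_i\hat X_i'$ and
$\partial_w\hat X_i'=-w_i\hat P_i'$.

In the left inequality of Eq.~(\ref{var}) we take $\hat L=\hat L_1+\hat L_2$,
built from the same $\xi$ and $\ell$ as before:
\begin{equation}
\hat L_1=2\,\xi\cdot\hat P',\qquad
\hat L_2=\frac1{2c}\{\hat X_a',\,\ell\cdot\hat P'\}.
\end{equation}
The first observable reads the rotation of the mean field. The second reads
the rotation of the antisqueezed fluctuation, whose value is estimated by
$\hat X_a'/c$. They are uncorrelated because odd moments vanish, so their
contributions add. The first contributes
\begin{equation}
2\partial_w\langle\hat L_1\rangle-\Var\hat L_1
=8\,\xi\cdot z-4\,\xi^TM_\sigma\xi=4z^TM_\sigma^{-1}z .
\label{L1}
\end{equation}
For the second, Eq.~(\ref{cov}) and Wick's theorem give
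\begin{align}
\partial_w\langle\hat L_2\rangle
&=\frac q\sigma+\frac1c\big[\ell_b\,(f\cdot y)-\sigma y_a(\tilde d\cdot\ell)\big],\\
\Var\hat L_2&=\Big(\frac1\sigma+\frac{s^2+\epsilon_a}{c^2}\Big)
\big[q+\sigma(\tilde d\cdot\ell)^2\big]+\frac{(1+\epsilon_a)^2\ell_a^2}{c^2}.
\end{align}

For any vector $o$, the Cauchy--Schwarz inequality gives
$(o\cdot\ell)^2\le q\,o^TM_0^{-1}o$ and $(o\cdot y)^2\le q\,o^TM_0\,o$. In
particular,
\begin{equation}
\ell_a^2\le\frac{c^2+\epsilon_b}{D}q,\quad
\ell_b^2\le\frac{s^2+\epsilon_a}{D}q,\quad
(\tilde d\cdot\ell)^2\le\frac{\mu}{D}q,\quad
y_a^2\le(s^2+\epsilon_a)q,\quad (f\cdot y)^2\le\mu q .
\end{equation}
Introduce the positive constants
\begin{equation}
p=\frac{s^2+\epsilon_a}{c^2},\quad \omega=\frac\mu D,\quad
\tau=\frac{(1+\epsilon_a)^2(c^2+\epsilon_b)}{c^2D},\quad
\kappa=\frac{3+(\sqrt p+\sqrt\omega)^2+\tau}{4}.
\label{kappa}
\end{equation}
Then
$\partial_w\langle\hat L_2\rangle\ge q[\sigma^{-1}-(1+\sigma)\sqrt{p\omega}]$
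and $\Var\hat L_2\le q[(\sigma^{-1}+p)(1+\sigma\omega)+\tau]$. Using
$\sigma^{-1}=4n_s+2-\sigma$, we arrive at
\begin{equation}
2\partial_w\langle\hat L_2\rangle-\Var\hat L_2
\ge q\big[4n_s+5-4\kappa-\sigma(1+\sqrt{p\omega})^2\big].
\label{L2}
\end{equation}

The numbers $p-1=(\epsilon_a-1)/c^2$ and
$\omega-1=(1-\epsilon_a)(1+\epsilon_b)/D$ have a nonpositive product. Hence
$(1+\sqrt{p\omega})^2\le(\sqrt p+\sqrt\omega)^2\le4\kappa$. If
$n_s\ge\kappa$, then $\sigma\le1/(4\kappa)$, and the right side of
Eq.~(\ref{L2}) is at least $4(n_s+1-\kappa)q$.

We apply this with $n_s+\kappa$ in place of $n_s$. The smaller value of
$\sigma$ can only increase Eq.~(\ref{L1}), so both terms of Eq.~(\ref{U}) are
reached. Thus, \emph{for every input with parameters $x$ and $n$, and for
every $\beta\ge0$,}
\begin{equation}
\mathcal F\ \le\ \mathcal U(x,n)\ \le\ \mathcal F_{\mathrm{ds}}(x,n+\kappa).
\label{main}
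\end{equation}
Let $F_{\mathrm{ds}}(n)=\max_x\mathcal R[\mathcal F_{\mathrm{ds}}(x,n)]$.
Because $U$ is concave and $U(0)\ge0$, we obtain \emph{for all $n\ge\kappa$}
\begin{equation}
\Big(1-\frac\kappa n\Big)U(n)\ \le\ U(n-\kappa)\ \le\ F_{\mathrm{ds}}(n)\
\le\ \Fopt(n)\ \le\ U(n).
\label{sandwich}
\end{equation}

No choice of photon statistics can save more than $\kappa$ photons over a
displaced squeezed state. This applies to all the non-Gaussian inputs
mentioned in Sec.~I when the other port holds a coherent state. Since
Eq.~(\ref{main}) is a matrix inequality, it also covers a phase shift in a
single arm.

The constant $\kappa$ does not depend on $n$ or $\beta$. For $\eta_a<1$, the
inequality $D\ge\epsilon_a(c^2+\epsilon_b)$ gives $\omega\le1/(1-\eta_a)$ and
$\tau\le1/[\eta_a(1-\eta_a)]$. Together with $p\le1/\eta_a$, this yields
\begin{equation}
\kappa\le\frac34\left[1+\frac1{\eta_a(1-\eta_a)}\right]
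\end{equation}
for all $g$ and $\eta_b$. At $\eta_a=1/2$ we have $p=\omega=1$ and the
sharper value $\kappa\le7/4+1/c^2<3$.

\subsection{Optimal sensitivities in limiting regimes}

A simpler lower bound is useful when $n_s$ is small. For $|x,r\rangle$,
consider the uncorrelated observables $B\hat P_a'+A\hat P_b'$ and
$(\hat X_a'\hat P_b'+\hat P_a'\hat X_b')/2$. The first is a weighted homodyne
signal, as in the truncated interferometer \cite{Gupta18}. For every $w$ with
$w_a+w_b=1$, their slopes are $2AB$ and $S(n_s+1)$. Their variances follow
from Eq.~(\ref{cov}) and are the two denominators below. The best linear
combination in Eq.~(\ref{var}) gives
\begin{equation}
\mathcal R[\mathcal F_{\mathrm{ds}}(x,n)]\ge
\frac{4A^2B^2}{\sigma\beta^2+x^2+\epsilon_aB^2+\epsilon_bA^2}
+\frac{S^2(n_s+1)^2}{\mu(n_s+1)+\epsilon_a(1+\epsilon_b)} .
\label{low}
\end{equation}
The first term, read as zero if $x=\beta=0$, equals $\mathcal R$ of the first
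matrix in Eq.~(\ref{U}). For the second matrix, $\mathcal R=S^2(n_s+1)/\mu$.
We now take three limits at fixed losses. The sign $\simeq$ means that the
ratio tends to one.

\emph{Bright coherent state.} For $\beta\to\infty$ we have
$(A,B)=\beta f+O(1)$ and $\sigma\ge e^{-2r_n}$, uniformly in $x$. The second
matrix in Eq.~(\ref{U}) stays bounded. Equation~(\ref{Un}), and
Eq.~(\ref{low}) at $x=0$, give
\begin{equation}
\Fopt\simeq\frac{S^2\beta^2}{e^{-2r_n}+\nu}.
\label{bright}
\end{equation}
Here squeezed vacuum is optimal to leading order, as expected from
displacement sensing \cite{Latune13}. The term $4C^2\beta^2$ of
Eq.~(\ref{opt0}) does not survive any fixed loss.

\emph{High gain.} For $g\to\infty$, every entry of $M_\sigma^{-1}$ tends to
$1/(\epsilon_a+\epsilon_b)$, uniformly for $0\le\sigma\le1$. At
$w=(1/2,1/2)$ this gives
$w^T\mathcal Uw\simeq e^{2g}(n+2\beta x+\beta^2+1)/(\epsilon_a+\epsilon_b)$.
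The largest value occurs at $x=\sqrt n$, where Eq.~(\ref{low}) matches it:
\begin{equation}
\Fopt\simeq\frac{e^{2g}\,[(\sqrt n+\beta)^2+1]}{\epsilon_a+\epsilon_b}.
\end{equation}
A second coherent state is now optimal. Squeezed vacuum falls short by the
factor $1+2\beta\sqrt n/(n+\beta^2+1)$, so with losses it could not replace
the displaced squeezed state in Eq.~(\ref{main}).

\emph{Many input photons.} Let $y'=(sw_a,cw_b)$. Replacing $M_\sigma^{-1}$ by
the larger matrix $M_0^{-1}$ gives
\begin{equation}
w^T\mathcal Uw\le4\big[(n+1)q+2x\beta\,y^TM_0^{-1}y'+\beta^2y'^TM_0^{-1}y'\big].
\label{large}
\end{equation}
At fixed $\beta$, this and Eq.~(\ref{low}) at $x=0$ show that
$\Fopt\simeq S^2n/\mu$, and that squeezed vacuum reaches this value. For the
same state, the earlier bound (\ref{old}) allows
$S^2n/[\mu-1+(1+4\beta^2)^{-1}]$. It overestimates the QFI by an arbitrarily
large factor when the losses are small and $\beta$ is large.

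When $D\ge1/4$ there is a simple formula for every ratio $\beta^2/n$. The
quadratic form
\begin{equation}
y^TM_0^{-1}y'=\frac{sc}{D}
\big[(c^2+\epsilon_b)w_a^2+Cw_aw_b+(s^2+\epsilon_a)w_b^2\big]
\end{equation}
is then nonnegative, because the bracket has discriminant $1-4D$. The right
side of Eq.~(\ref{large}) is at most $4(1+1/n)z^TM_0^{-1}z$, evaluated at
$x=\sqrt n$. For a lower bound we take $n_s=\sqrt n$ in the first term of
Eq.~(\ref{low}), and use $\sigma\le1/(4\sqrt n)$ and
$\nu\beta^2\le\epsilon_aB^2+\epsilon_bA^2$. Uniformly in $\beta$, the result
is
\begin{equation}
\Fopt=\frac{4A^2B^2}{n+\epsilon_aB^2+\epsilon_bA^2}\bigg|_{x=\sqrt n}
\big[1+O(n^{-1/2})\big].
\end{equation}
It is reached by homodyne detection, with almost all photons in the
displacement.

\subsection{Loss resistance of cat states and squeezed vacuum}

For a pure input of definite parity, $x=0$ and Eq.~(\ref{U}) can be
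sharpened. The quadratures $\hat X_i$ and
$\hat Y_i=\hat e_i+\hat e_i^\dagger$ all commute. They are distributed as the
random vectors
\begin{equation}
X=dX_0+fZ,\qquad Y=E^{1/2}X-(Z_a,Z_b).
\end{equation}
Here $X_0$ has the quadrature distribution of the input, and $Z$, $Z_a$,
$Z_b$ are independent standard normal variables. We replace $\hat h_1$ by the
conditional mean of $z\cdot X$ given $Y$, which is an odd function of
$\hat Y$. Then $\Phi_1$ and $\Phi_2$ have opposite total parity in the modes
$a_0,b_1,v_a,v_b$, so they are orthogonal. The norm $\|\Phi_1\|^2$ is the
minimum mean-square error of estimating $z\cdot X$ from $Y$.

Given $X_0$ and $Y$, the variable $Z$ is normal with variance $1/\mu$ and
mean $(f^TE^{1/2}Y-X_0\,d^TEf)/\mu$. Therefore
\begin{equation}
\|\Phi_1\|^2=\frac{(z\cdot f)^2}{\mu}+j^2\mathcal E,\qquad
j=z\cdot d-\frac{(z\cdot f)\,d^TEf}{\mu},
\label{mmse}
\end{equation}
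where $\mathcal E$ is the minimum mean-square error of $X_0$ given $Y$. Given
$X_0$ alone, $Y$ is normal with mean $E^{1/2}dX_0$ and covariance
$1+E^{1/2}ff^TE^{1/2}$. It is thus equivalent to one reading $T$ of $X_0$
with normal noise of variance $1/\gamma$, where
\begin{equation}
\gamma=\nu-\frac{(d^TEf)^2}{\mu}=\frac D\mu .
\end{equation}
On the other hand, $d^TM_\sigma d=\sigma+\nu$, $d^TM_\sigma f=d^TEf$ and
$f^TM_\sigma f=\mu$. Inverting in this basis gives
$z^TM_\sigma^{-1}z=(z\cdot f)^2/\mu+j^2/(\sigma+\gamma)$. Comparison with
Eq.~(\ref{mmse}) shows that \emph{Eq.~(\ref{U}) remains valid with $\sigma$
replaced by}
\begin{equation}
\sigma_{\mathrm{eff}}=\frac1{\mathcal E}-\gamma .
\label{seff}
\end{equation}

The best linear estimator has error $1/(\gamma+1/\Var\hat X_0)$, so
$\sigma_{\mathrm{eff}}\ge1/\Var\hat X_0$. Equality holds only for normal
$X_0$ \cite{Guo11}. Indeed, the conditional mean of $X_0$ is
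$T+\gamma^{-1}(\ln\rho_T)'(T)$, where $\rho_T$ is the density of $T$. It is
linear only if $T$, and hence $X_0$, is normal.

For $\beta\to\infty$, Eq.~(\ref{Fpar}) gives
$F_0\simeq S^2\beta^2\Var\hat X_0$, while the sharpened bound is
asymptotically $S^2\beta^2/(\sigma_{\mathrm{eff}}+\nu)$. The phase variance
added by the losses therefore obeys
\begin{equation}
\liminf_{\beta\to\infty}S^2\beta^2\Big(\frac1F-\frac1{F_0}\Big)
\ge\nu+\sigma_{\mathrm{eff}}-\frac1{\Var\hat X_0}\ge\nu .
\label{added}
\end{equation}
Squeezed vacuum attains the value $\nu$, by Eq.~(\ref{bright}). For even and
odd cat states the last inequality is strict. \emph{For a bright coherent
state, at every gain and every nonzero loss, these cat states acquire more
phase variance than squeezed vacuum.}

For the odd cat with real $\alpha$ the excess can be made explicit. Its
quadrature density is at most $(1-e^{-2\alpha^2})^{-1}$ times that of an
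equal mixture of $|\pm\alpha\rangle$. Using the optimal estimator of the
mixture, we see that the same inequality holds between their errors
$\mathcal E$. For the mixture, conditioning on the sign gives the error
$1/(1+\gamma)+4\alpha^2\mathcal E_\pm/(1+\gamma)^2$, where $\mathcal E_\pm$
is the mean-square error of the sign. Let $\rho_\pm$ be the densities of $T$
for the two signs, which are normal with means $\pm2\alpha$ and variance
$1+1/\gamma$. Then
\begin{equation}
\mathcal E_\pm=\int\frac{2\rho_+\rho_-}{\rho_++\rho_-}\,dT
\le\int\sqrt{\rho_+\rho_-}\,dT=e^{-2\alpha^2\gamma/(1+\gamma)},
\end{equation}
and consequently
\begin{equation}
\sigma_{\mathrm{eff}}\ge
\frac{(1+\gamma)^2(1-e^{-2\alpha^2})}
{1+\gamma+4\alpha^2e^{-2\alpha^2\gamma/(1+\gamma)}}-\gamma .
\label{scat}
\end{equation}
The right side tends to the vacuum value $1$, exponentially in $\alpha^2$,
because the lost light reveals the sign of $\alpha$. In the bright limit a
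large cat state thus offers no advantage over an empty port. The same
behavior is known for single-mode displacement sensing \cite{Genoni19}.

The bounds also settle the comparison at finite $\beta$. We take the
parameters $\alpha=2$, $g=1.2$, $\eta_a=0.5$ and $\eta_b=1$ of
Ref.~\cite{ZengCat}, and choose $\beta=10$. Then $n\approx4.003$, $\gamma=1$,
and Eq.~(\ref{scat}) gives $\sigma_{\mathrm{eff}}\ge0.743$. Substitution into
Eqs.~(\ref{U}) and (\ref{low}) yields, at equal $n$,
\begin{equation}
F_{\mathrm{cat}}\le827,\qquad 939\le F_{\mathrm{sv}}\le943,\qquad
F_{\mathrm{ds}}\ge1290,
\end{equation}
where the last value uses $x=1.8$. Without losses, Eq.~(\ref{Fpar}) gives
$F_{\mathrm{cat}}\approx5.14\times10^4$ and
$F_{\mathrm{sv}}\approx5.73\times10^4$. For $m=1$, the difference
$\Delta\phi_{\mathrm{cat}}-\Delta\phi_{\mathrm{sv}}$ therefore grows from
$2.3\times10^{-4}$ to more than $2.1\times10^{-3}$. This difference is the
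measure of loss resistance used in Ref.~\cite{ZengCat}, and the bound
(\ref{old}) predicts that it shrinks.

\section{Conclusion}

We have optimized a coherently seeded SU(1,1) interferometer over all states
of its second port. The lossless optimum is Eq.~(\ref{opt0}). It lies
strictly above the QFI of squeezed vacuum, but is worth at most $\coth^22g$
additional photons. With losses, displaced squeezed states are optimal to
within $\kappa$ photons, and the bound $U(n)$ becomes exact to leading order
for large photon number, coherent amplitude, or gain. Cat states are optimal
for their photon statistics among symmetric inputs without losses, but with a
bright coherent state they are less resistant to loss than squeezed vacuum.

At finite $n$ the lossy optimum is bracketed by Eq.~(\ref{sandwich}) and is
not determined exactly. Our constant $\kappa$ also grows as the inverse of
the loss when the loss tends to zero. Equation~(\ref{extra0}) suggests that a
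uniform constant exists for the phase sum, which we have not proved.

\end{document}
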